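\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Asymptotic behaviour for the Carleman model]{Asymptotic behaviour for the Carleman model on the line: the optimal rate of convergence to self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative solutions of finite mass $M$ to the Carleman model of the Boltzmann equation on the real line. We prove an explicit estimate showing that each of them approaches in $L^1$ the self-similar solution of the same mass, and we find the optimal exponent of this convergence. For compactly supported data the error is $O(t^{-\gamma(M)})$, up to a possible logarithmic factor, where $\gamma(M)$ is determined by an eigenvalue problem for an ordinary differential equation. When $M\ge2$ the error is exactly of order $1/t$. Small solutions can converge much more slowly: $\gamma(M)\sim \pi^2(\pi^2-3)/(6|\log M|^3)$ as $M\to0$. We also obtain the optimal exponent for data with algebraic tails, and the uniqueness of the solution that starts from a Dirac mass.
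\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behaviour of the Carleman model
\begin{equation}\label{carleman}
\left\{
\begin{array}{ll}
u_t+u_x=v^2-u^2, & x\in\rr,\ t>0,\\[4pt]
v_t-v_x=u^2-v^2, & x\in\rr,\ t>0,\\[4pt]
u(0,x)=u_0(x)\ge0,\quad v(0,x)=v_0(x)\ge0, & x\in\rr,
\end{array}
\right.
\end{equation}
when the total mass $M=\int_\rr(u_0+v_0)\,dx$ is finite and positive. The unknowns are the densities of particles that travel with velocities $1$ and $-1$.

System \eqref{carleman} was introduced in \cite{Carleman} and is one of the basic discrete velocity models of kinetic theory. Its Cauchy problem was solved in \cite{Kolodner}, and its diffusive limit was studied in \cite{Kurtz,McKean,LT}. For the convergence to equilibrium in a bounded domain see \cite{IR2}, and \cite{Tosh} for recent work. On the whole line, Illner and Reed \cite{IR1} proved that solutions of finite mass decay uniformly like $1/t$. This is very different from the Broadwell model, whose solutions tend to freely travelling waves \cite{Beale}.

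The order $1/t$ is that of the explicit self-similar solutions (see \cite{Wick,TartarBook})
\begin{equation}\label{profile}
(U,V)(t,x)=\frac{(t+x,\ t-x)}{t^2+x^2+\kappa(t^2-x^2)}\,{\bf 1}_{\{|x|<t\}},\qquad \kappa>-1 .
\end{equation}
Their mass,
\begin{equation}\label{mass}
M=\int_{-1}^1\frac{2\,d\xi}{1+\xi^2+\kappa(1-\xi^2)},
\end{equation}
decreases from $\infty$ to $0$ as $\kappa$ runs through $(-1,\infty)$, and it equals $2$ at $\kappa=1$. From now on $\kappa$ and $M$ are related by \eqref{mass}, and we set
\[
E(t)=\|u(t)-U(t)\|_{L^1(\rr)}+\|v(t)-V(t)\|_{L^1(\rr)} .
\]

The problem of describing all finite mass solutions by means of \eqref{profile} goes back to Tartar. He studied the rescaled solutions $\lambda(u,v)(\lambda t,\lambda x)$ through his analysis of oscillations for \eqref{carleman}, see \cite{Tartar81} and \cite[Chapters 17, 19 and 20]{TartarBook}. This is the closest earlier work, and the qualitative picture of a self-similar limit is due to him. A compactness argument of this kind has to be completed by a classification of the solutions that start from a Dirac mass, for which we do not know a published proof, and it gives no estimate of $E(t)$. As far as we know, no rate of convergence has been obtained for any value of the mass.

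Our first result applies to all integrable data.

\begin{theorem}\label{th.intro.1}
There are $C,\delta>0$, depending only on $M$, such that
\[
E(t)\le C\Big(\frac Rt\Big)^{\delta}+2\int_{|x|>R}(u_0+v_0)\,dx\qquad\text{for all } t,R>0 .
\]
\end{theorem}

Next we look for the best exponent. A translation of \eqref{profile} in space or in time produces an error of order $1/t$, so this is the natural candidate for the rate. It turns out to be correct for large solutions and wrong for small ones.

\begin{theorem}\label{th.intro.2}
For every $M>0$ there is $\gamma(M)\in(0,1]$ such that $E(t)\le t^{-\gamma(M)+o(1)}$ as $t\to\infty$ for all compactly supported data of mass $M$, and $E(t)\ge ct^{-\gamma(M)}$ for some of these data. If $M\geq2$, all of them satisfy $c/t\le E(t)\le C/t$ for $t\geq1$. On the other hand,
\[
\lim_{M\to0}\ |\log M|^3\,\gamma(M)=\frac{\pi^2(\pi^2-3)}6 .
\]
\end{theorem}

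Let us comment on the proofs. The difference $(u-U,v-V)$ solves a linear transport system whose turning rates are bounded from below by $U$ and $V$. After rescaling we check a Doeblin condition for this system, and this gives Theorem \ref{th.intro.1}. For the use of such conditions in linear kinetic equations see \cite{CCEY}. To find the optimal rate we linearize at $(U,V)$. The essential spectrum is handled by a compactness method from linear transport theory \cite{Vidav}. The main observation is that the remaining spectrum is given by the scalar equation \eqref{pencil} below, which is quadratic in the eigenvalue and has a simple energy identity.

In Section \ref{sect.nota} we fix the notation and recall the basic properties of \eqref{carleman}. Section \ref{sect.main} contains the precise statements, which also cover data with algebraic tails. The convergence to the profile is proved in Section \ref{sect.profile} and the optimal rates in Section \ref{sect.rate}. A lemma on ordinary differential equations is left for the Appendix.

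\section{Notations and basic definitions}\label{sect.nota}

For a pair $e=(p,q)$ of integrable functions we write $|e|=|p|+|q|$ and $\|e\|=\int|e|\,dx$, and we call $\int(p+q)\,dx$ the mass of $e$. We often use the characteristic coordinates
\[
a=\frac{t-x}2,\qquad b=\frac{t+x}2,\qquad \partial_a=\partial_t-\partial_x,\qquad\partial_b=\partial_t+\partial_x .
\]
The \emph{cone} is the set $\{|x|<t\}=\{a,b>0\}$. In it we have
\begin{equation}\label{profile.ab}
U=\frac bD,\qquad V=\frac aD,\qquad D=a^2+2\kappa ab+b^2,
\end{equation}
so that $\partial_bU=V^2-U^2=-\partial_aV$. Since $U$ is continuous across $b=0$ and $V$ across $a=0$, the pair \eqref{profile} solves the system in the whole half plane $t>0$.

For a function $f(t,x)$ we denote by $f^a(t)=f(t,t-2a)$ its restriction to a characteristic of speed $1$. Statements about characteristics are meant for almost every $a$. Since $tU$ is a smooth function of $x/t\in[-1,1]$ that equals $1$ at $x/t=1$, we have $U^a(t)\ge t^{-1}-Cat^{-2}$ for $t\geq a>0$. Hence
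\begin{equation}\label{damp.U}
\exp\Big(-\int_{t_1}^{t_2}U^a(t)\,dt\Big)\le C\,\frac{t_1}{t_2},\qquad 0<a\le t_1\le t_2 .
\end{equation}
The system is invariant under the reflection $(u,v)(t,x)\mapsto(v,u)(t,-x)$, so each estimate for the first component has a counterpart for the second. It is also invariant under the scaling $(u,v)\mapsto\lambda(u,v)(\lambda t,\lambda x)$, which preserves the mass and fixes $(U,V)$.

We use the following classical facts \cite{Kolodner,Kurtz,TartarBook}. For nonnegative data in $L^1\cap L^\infty$, problem \eqref{carleman} has a unique bounded solution. It is nonnegative, continuous in time with values in $L^1$, and satisfies the equations along almost every characteristic. The mass is conserved and $\max\{\|u(t)\|_\infty,\|v(t)\|_\infty\}$ does not increase. The solution operators preserve the order and are contractions in $L^1$. For nonnegative data in $L^1$ the solution is defined by continuous extension. In particular $E$ is non-increasing.

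We also need the linear system
\begin{equation}\label{linear}
p_t+p_x=-Ap+Bq,\qquad q_t-q_x=Ap-Bq,
\end{equation}
with bounded measurable coefficients $A,B\ge0$. It is well posed in $L^1$ and preserves positivity and mass, so it is a contraction. Its solutions satisfy $(|p|+|q|)_t+(|p|-|q|)_x\le0$. Testing this inequality with non-decreasing functions of $x-t$ we get, for almost every $y$ and all $t_1<t_2$,
\begin{equation}\label{flux}
\int_{x>y+t_2}|e(t_2)|\,dx+2\int_{t_1}^{t_2}|q(t,y+t)|\,dt\le\int_{x>y+t_1}|e(t_1)|\,dx .
\end{equation}
A bounded solution of \eqref{carleman} solves \eqref{linear} with $A=u$ and $B=v$. Therefore, for bounded data and then by density for all integrable data,
\begin{equation}\label{tail}
\int_{|x|>t+R}(u+v)(t,x)\,dx\le T(R):=\int_{|x|>R}(u_0+v_0)\,dx,\qquad R>0 .
\end{equation}

\section{Main results}\label{sect.main}

\subsection{The asymptotic profile}
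The following statement contains Theorem \ref{th.intro.1}.

\begin{theorem}\label{th.profile}
There are $C>0$ and $\delta\in(0,1)$, depending only on $M$, such that every solution of \eqref{carleman} of mass $M$ satisfies
\begin{equation}\label{modulus}
E(t)\le C(R/t)^\delta+2T(R),\qquad t,R>0 .
\end{equation}
In particular, $t^{1-1/r}\|(u-U,v-V)(t)\|_{L^r(\rr)}\to0$ as $t\to\infty$, for $1\le r<\infty$.

Moreover, let $(u,v)$ be a nonnegative integrable solution on every interval $[t_0,\infty)$, $t_0>0$, such that $(u+v)(t)\to M\delta_0$ as $t\to0$ against bounded continuous functions. Then $(u,v)=(U,V)$.
\end{theorem}

\subsection{The rate of convergence}
Let $\Sigma$ be the set of complex numbers $\nu$ with $\re\nu<1$ for which
\begin{equation}\label{pencil}
z''=\big(\nu^2+(1-2\nu)\sigma(s)\big)z,\qquad \sigma(s)=\frac{\cosh s}{\cosh s+\kappa},
\end{equation}
has a nonzero solution $z\in H^2(\rr)$. We define
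\begin{equation}\label{def.gamma}
\gamma=\gamma(M)=\inf\big(\{1\}\cup\{2\re\nu:\nu\in\Sigma\}\big).
\end{equation}
For $0<n<\infty$ we say that the data have \emph{tails of order $n$} if $T(R)=O(R^{-n})$ as $R\to\infty$, and we put $\beta=n/(n+1)$. For $n=\infty$ we mean that the data have compact support, and we put $\beta=1$.

\begin{theorem}\label{th.rate}
Let $M>0$ and $0<n\le\infty$.
\begin{enumerate}
\item[(i)] If the data have mass $M$ and tails of order $n$, then
\[
E(t)\le C(1+\log t)^J\,t^{-\min\{\beta,\gamma(M)\}},\qquad t\ge1 .
\]
The integer $J\geq0$ depends only on $M$ and $n$. It is zero if $M\ge2$ or $\beta<\gamma(M)$.
\item[(ii)] There are bounded data with mass $M$ and tails of order $n$ such that $E(t)\ge c\,t^{-\min\{\beta,\gamma(M)\}}$ for $t\ge1$.
\item[(iii)] Every solution with integrable data of mass $M$ satisfies $E(t)\ge c/t$ for $t\ge1$.
\end{enumerate}
The positive constants $c$ and $C$ depend on the data.
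\end{theorem}

\begin{theorem}\label{th.gamma}
We have $\gamma(M)=1$ for $M\ge2$, and $\gamma(M)\ge2/(1+\kappa)$ for $M<2$. Furthermore,
\begin{equation}\label{small.mass}
\gamma(M)=\Big(\frac{\pi^2(\pi^2-3)}{6}+o(1)\Big)\frac1{|\log M|^{3}}\qquad\text{as } M\to0 .
\end{equation}
\end{theorem}

Theorem \ref{th.intro.2} follows from these two results with $n=\infty$.

\begin{remark}{\rm
When $\min\{\beta,\gamma(M)\}<1$, the rate cannot be improved by translating $(U,V)$, because a translation changes $E(t)$ only by $O(1/t)$. We do not claim that $2$ is the smallest mass for which $\gamma(M)=1$, nor that the logarithmic factor in (i) is optimal.}
\end{remark}

\section{Convergence to the self-similar solution}\label{sect.profile}

We start with the decay estimate of Illner and Reed \cite{IR1}, see also \cite[Chapter 17]{TartarBook}. We include a short proof, since we need a constant that depends only on the mass.

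\begin{lemma}\label{lem.decay}
Every solution of mass $M$ satisfies $0\le u,v\le C_0/t$, with $C_0=C_0(M)$.
\end{lemma}

\begin{proof}
By density we can assume that the data are bounded. Let $N=1+M/2$ and $\theta=1-e^{-2N}$. Suppose first that $u_0,v_0\le1$. Along a characteristic, $w=1-u^a\geq0$ satisfies
\[
w'=(1-(v^a)^2)-(1-(u^a)^2)\ge(1-v^a)-2w .
\]
By \eqref{flux} we have $\int_0^Nv^a\,dt\le M/2$. Thus $w(N)\ge e^{-2N}$, that is, $u(N)\le\theta$. By reflection $v(N)\le\theta$.

By scaling, a bound $u,v\le K$ at some time improves to $u,v\le\theta K$ after a time $N/K$. If the data are bounded by $K$, we get $u,v\le\theta^jK$ for $t\ge t_j=(N/K)\sum_{0\le i<j}\theta^{-i}$. Since $t_{j+1}\theta^jK\le N/(1-\theta)$, the lemma holds with $C_0=Ne^{2N}$.
\end{proof}

Hence every solution is bounded for $t\geq t_0>0$, and the difference
\[
e=(p,q)=(u-U,\,v-V)
\]
is a solution of \eqref{linear} of zero mass, with $A=u+U$ and $B=v+V$. From \eqref{tail} and Lemma \ref{lem.decay} we get
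\begin{equation}\label{outer}
\int_{|x|>t}|e(t)|\,dx\le T(R)+\frac{4C_0R}t,\qquad t,R>0 .
\end{equation}

\begin{lemma}\label{lem.doeblin}
Assume that $U\le A\le C_1/t$ and $V\le B\le C_1/t$ for $t_1\le t\le10t_1$. There is $\eta=\eta(\kappa,C_1)\in(0,1/2]$ such that every real solution of \eqref{linear} of zero mass satisfies
\[
\|e(10t_1)\|\le(1-\eta)\|e(t_1)\|+2\eta\int_{|x|>t_1}|e(t_1)|\,dx .
\]
\end{lemma}

\begin{proof}
By scaling we take $t_1=1$. Let $\mathcal P$ be the solution operator from time $1$ to time $10$. Consider first nonnegative data $f$ of mass $m$ supported in $[-1,1]$. We write the two components of $f$ as $p_1(a)$ and $q_1(b)$, with $a,b\in(0,1)$, so that $m=2\int_0^1p_1\,da+2\int_0^1q_1\,db$. We regard the corresponding solution as a function of $(a,b)$.

Along characteristics all the absorption factors are at least $c_1=10^{-C_1}$. Hence, for $1\le a+b\le10$, we have $p(a,b)\ge c_1p_1(a)$ if $0<a<1$, and $q(a,b)\ge c_1q_1(b)$ if $0<b<1$. By \eqref{profile.ab}, $U\geq c$ on $(0,1)\times(2,3)$ and $V\geq c$ on $(4,5)\times(0,3)$. Thus, for $4<a<5$ and $2<b<3$,
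\[
q(a,b)\ge c_1\int_0^1U(a',b)p(a',b)\,da'\ge c\int_0^1p_1 .
\]
Consequently, for $4<a<5$,
\[
p(a,10-a)\ge c_1\int_0^3V(a,b)q(a,b)\,db\ge c\int_0^1q_1+c\int_0^1p_1 .
\]
This means that $\mathcal Pf\ge\eta m\,\omega$ for some $\eta\in(0,1/2]$, where $\omega=(\frac12{\bf 1}_{(0,2)}(x),0)$ has mass one. In particular $\|\mathcal Pf-\eta m\omega\|=(1-\eta)m$.

Now write $e(1)=e_{\rm in}+e_{\rm out}$, where $e_{\rm in}$ is the restriction to $[-1,1]$. We apply the above to the positive and negative parts of $e_{\rm in}$. Their masses differ by at most $\|e_{\rm out}\|$, so
\[
\|\mathcal Pe_{\rm in}\|\le(1-\eta)\|e_{\rm in}\|+\eta\|e_{\rm out}\| .
\]
Adding $\|\mathcal Pe_{\rm out}\|\le\|e_{\rm out}\|$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.profile}]
Put $E_k=E(10^kR)$. Then $E_0\le2M$, and Lemma \ref{lem.doeblin} and \eqref{outer} give
\[
E_{k+1}\le(1-\eta)E_k+2\eta T(R)+8\eta C_0\,10^{-k}.
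\]
Since $1-\eta\ge1/2$, it follows that $E_k\le C(1-\eta)^k+2T(R)$. As $E$ is non-increasing and bounded by $2M$, we obtain \eqref{modulus} with $\delta=-\log_{10}(1-\eta)$. The choice $R=\sqrt t$ shows that $E(t)\to0$. The convergence in $L^r$ follows by interpolation with $|e|\le C/t$.

For the last assertion, note that the solution has mass $M$. Estimate \eqref{modulus}, with initial time $t_0$, reads
\[
\|(u,v)(t_0+t)-(U,V)(t)\|\le C(R/t)^\delta+2\int_{|x|>R}(u+v)(t_0,x)\,dx .
\]
We let $t_0\to0$ and then $R\to0$.
\end{proof}

\section{The optimal rate}\label{sect.rate}

\subsection{The linearized problem}
We first locate the set $\Sigma$.

\begin{lemma}\label{lem.identity}
Let $\nu\in\Sigma$, and let $z$ be a corresponding solution with $\|z\|_{L^2}=1$. If $\nu$ is real, then $\nu>1/2$. Otherwise $\kappa>0$ and
\begin{equation}\label{real.part}
\re\nu=\int_\rr\sigma|z|^2\,ds>\frac1{1+\kappa}.
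\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{pencil} by $\bar z$ and integrating we find
\[
\nu^2+(1-2\nu)\int_\rr\sigma|z|^2\,ds+\int_\rr|z'|^2\,ds=0 .
\]
The left hand side is positive for real $\nu\le1/2$. If $\nu$ is not real, the imaginary part gives the equality in \eqref{real.part}. For $\kappa\le0$ we have $\sigma\ge1$, which contradicts $\re\nu<1$. For $\kappa>0$ we have $\sigma(s)>1/(1+\kappa)$ whenever $s\ne0$.
\end{proof}

Let $X=L^1((-1,1);\mathbb C^2)$ and let $X_0$ be the subspace of pairs of zero mass. Given $\varphi\in X$, let $(p,q)$ solve \eqref{linear} with $A=2U$, $B=2V$ and with datum $\varphi$, extended by zero, at time $t=1$. This solution vanishes outside the cone. We set
\[
S(\tau)\varphi(\xi)=t\,(p,q)(t,t\xi),\qquad t=e^\tau .
\]
By scale invariance, $S$ is a strongly continuous semigroup of contractions on $X$, and it preserves the mass. The pair $-\partial_\kappa(U,V)=2ab\,(b,a)/D^2$, extended by zero, is a solution that is positive in the cone and homogeneous of degree $-1$. It yields a fixed point $\varphi_*$ of $S$ of mass one. Hence the projection $\Pi$ of $X$ onto $X_0$ along $\varphi_*$ commutes with $S$.

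\begin{lemma}\label{lem.semigroup}
Let $\re\nu<1$. Then $-2\nu$ is an eigenvalue of the generator of $S|_{X_0}$ if and only if $\nu\in\Sigma$. These eigenvalues have finite algebraic multiplicity, and $\Sigma\cap\{\re\nu\le\theta\}$ is finite for each $\theta<1$. Moreover, there is an integer $j\ge0$ such that
\begin{equation}\label{semigroup}
\|S(\tau)\varphi\|\le C(1+\tau)^je^{-\gamma_0\tau}\|\varphi\|,\qquad\varphi\in X_0,
\end{equation}
where $\gamma_0=\min(\{3/2\}\cup\{2\re\nu:\nu\in\Sigma\})$.
\end{lemma}

\begin{proof}
\textbf{Step I. Reduction to the eigenvalues.} Let $S_0$ be the semigroup obtained by dropping the gain terms $2Vq$ and $2Up$. By \eqref{damp.U} and its reflection, $\|S_0(\tau)\|\le Ce^{-2\tau}$. We have the norm convergent Dyson--Phillips expansion
\[
S(\tau)=\sum_{k\ge0}S_k(\tau),\qquad S_{k+1}(\tau)=\int_0^\tau S_0(\tau-\tau')\,\mathcal K\,S_k(\tau')\,d\tau',
\]
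where $\mathcal K(f,g)=(2V(1,\cdot)g,\,2U(1,\cdot)f)$.

The operator $S_1(\tau)$ is compact. Indeed, in characteristic coordinates its first component is
\[
q_1\mapsto\int_0^1k(a,b)\,{\bf 1}_{\{1<a+b<t\}}\,q_1(b)\,db,\qquad 0<a<t .
\]
Here $k$ is the product of $2V(a,b)$ and two absorption factors, so it is uniformly continuous in the region $\{1<a+b<t\}$. The kernel is therefore a continuous function of $b\in[0,1]$ with values in $L^1(0,t)$, which implies compactness. The second component is similar. The strong integral of a strongly continuous family of compact operators is compact \cite[Theorem C.7]{EN}. Thus all $S_k(\tau)$ with $k\ge1$ are compact, and so is $S(\tau)-S_0(\tau)$.

It follows that the essential growth bound of $S|_{X_0}$ is at most $-2$. For such a semigroup and any $w>-2$, the spectrum of the generator in $\{\re\lambda\ge w\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup is $O(e^{w\tau})$ on the complementary spectral subspace \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. It only remains to identify the eigenvalues.

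\textbf{Step II. From an eigenvector to \eqref{pencil}.} An eigenvector for $-2\nu$ is the same as a nonzero solution $(p,q)$ of the linearized system that vanishes outside the cone, has zero mass and is homogeneous of degree $-1-2\nu$. Such a solution is smooth in the cone, because its profile solves a regular linear ordinary differential system on $(-1,1)$. Put
\[
\psi(t,x)=-\frac12\int_{-\infty}^x(p+q)(t,x')\,dx' .
\]
Then $\psi$ is continuous, vanishes for $|x|\ge t$, and is homogeneous of degree $-2\nu$. Since $(p+q)_t+(p-q)_x=0$, we have $p=\psi_a$ and $q=-\psi_b$. In the cone the system becomes
\begin{equation}\label{potential}
D\psi_{ab}+2b\,\psi_a+2a\,\psi_b=0 .
\end{equation}
Let $s=\log(b/a)$ and $W=\cosh s+\kappa$, so that $D=2abW$, and write $\psi=(ab)^{-\nu}y(s)$. The operators $a\partial_a$ and $b\partial_b$ act on $y$ as $-\nu-\partial_s$ and $-\nu+\partial_s$. Thus \eqref{potential} is equivalent to
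\[
W(\nu^2y-y'')-2\nu\,y\cosh s-2y'\sinh s=0 .
\]
This is exactly \eqref{pencil} for $z=Wy$.

The coefficient in \eqref{pencil} is $(1-\nu)^2+O(e^{-|s|})$. Hence at each end of $\rr$ there is a basis of solutions that behave, together with their derivatives, like $e^{\pm(1-\nu)|s|}$, see \cite[Chapter 3, Section 8]{CL}. At $t=1$, both $ab$ and $\min\{a,b\}$ are comparable to $e^{-|s|}$. Since $\psi(1,\pm1)=0$, we get $z=o(e^{(1-\re\nu)|s|})$. So $z$ decays exponentially at both ends, and $\nu\in\Sigma$.

\textbf{Step III. The converse.} Let $\nu\in\Sigma$. Then $z$ and $z'$ are $O(e^{-(1-\re\nu)|s|})$. The function $\psi=(ab)^{-\nu}z/W$ solves \eqref{potential}, and at $t=1$
\[
|\psi|+|a\psi_a|+|b\psi_b|\le C\min\{a,b\}^{2-2\re\nu}.
\]
Therefore $(p,q)=(\psi_a,-\psi_b)$ is nonzero and integrable, and has zero mass. Moreover, $p\to0$ as $b\to0$ and $q\to0$ as $a\to0$. Its extension by zero thus solves the linearized system along characteristics, and it gives an eigenvector.
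\end{proof}

Note that $\gamma=\min\{1,\gamma_0\}$. If $M\ge2$, then $\kappa\le1$, and Lemmas \ref{lem.identity} and \ref{lem.semigroup} show that
\begin{equation}\label{gap}
\gamma_0>1 .
\end{equation}

\subsection{Upper bounds}
In this subsection the data have tails of order $n$, we write $e=(p,q)=(u-U,v-V)$, and the constants may depend on the data. We have $T(R)\le CR^{-\beta}$ for $R\ge1$. Using $|e|\le C/t$ and \eqref{outer} with $R=t^{1/(n+1)}$, or with a fixed $R$ if $n=\infty$, we get
\begin{equation}\label{outer.beta}
\int_{|x|>t-1}|e(t)|\,dx\le Ct^{-\beta},\qquad t\ge1 .
\end{equation}
We also need a pointwise estimate. We integrate the equation for $p$ along a characteristic, and bound the gain term by means of $v+V\le C/t_1$ and \eqref{flux}. This gives
\begin{equation}\label{pointwise}
|p^a(t)|\le|p^a(t_1)|\exp\Big(-\int_{t_1}^t(u^a+U^a)\Big)+C\,\frac{E(t_1)}{t_1},\qquad t_1\le t .
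\end{equation}

The function $t|e|$ need not tend to zero uniformly in the cone. The next lemma shows that the quadratic terms are nevertheless small enough.

\begin{lemma}\label{lem.quadratic}
There is $\vartheta>0$ such that
\[
t\int_{|x|<t}(p^2+q^2)(t,x)\,dx\le Ct^{-\vartheta}E(t)+Ct^{-\beta},\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
By reflection it suffices to estimate $t\int_0^t|p^a(t)|^2\,da$.

\textbf{Step I. A lower bound for $u$.} By scaling, $c_2=\int_{2a}^{3a}V^a\,dt$ is a positive number that does not depend on $a>0$. Choose $a_0\geq1$ with $E(2a_0)\le c_2$, and let $a\ge a_0$. By \eqref{flux}, $\int_{2a}^{3a}|q^a|\,dt\le c_2/2$. Hence $\int_{2a}^{3a}v^a\,dt\ge c_2/2$, and so $\int_{2a}^{3a}(v^a)^2\,dt\ge c_2^2/(4a)$.

Since $(u^a)'\ge(v^a)^2-C_0u^a/t$, we obtain $u^a(3a)\ge c/a$. The inequality $(u^a)'\ge-(u^a)^2$ then gives $u^a(t)\ge c_3/t$ for $t\ge3a$, with $c_3>0$ independent of $a$. Together with \eqref{damp.U}, this yields
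\begin{equation}\label{damp}
\exp\Big(-\int_{t_1}^t(u^a+U^a)\Big)\le C\Big(\frac{\max\{a,t_1\}}t\Big)^{1+c_3},\qquad a_0\le a\le t,\quad t_1\le t .
\end{equation}
Indeed, if $3\max\{a,t_1\}<t$ we integrate from this time, and otherwise \eqref{damp} is trivial.

\textbf{Step II. Splitting of the integral.} By \eqref{modulus} with $R=\sqrt t$, we have $E(t)\le Ct^{-\alpha}$ for some $\alpha\in(0,1)$. Take $t_1=t^{1-\alpha/2}$. Then, for some $\vartheta>0$,
\[
(t_1/t)^{c_3}+(t/t_1)E(t_1)\le Ct^{-\vartheta}.
\]
The range $a<a_0$ contributes at most $C/t$, because $|p|\le C/t$. For $a_0\le a\le2t_1$, \eqref{pointwise} and \eqref{damp} give $t|p^a(t)|\le Ct^{-\vartheta}$, so this range contributes at most $Ct^{-\vartheta}E(t)$.

In the remaining range the point $(t_1,t_1-2a)$ lies outside the cone, and $p^a(t_1)=u^a(t_1)$. Hence
\[
t|p^a(t)|^2\le C(a/t)^{1+c_3}u^a(t_1)+Ct^{-\vartheta}|p^a(t)| .
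\]
For $R\ge2t_1$, \eqref{tail} gives $\int_R^{2R}u^a(t_1)\,da\le T(2R-2t_1)\le CR^{-\beta}$. We sum over the values $R=2^it_1\le t$, $i\geq1$. Since $1+c_3>\beta$, the first term contributes at most $Ct^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.rate} (i)]
Let $\chi=\min\{1,(t-|x|)_+\}$. For $t\ge1$, the pair $\chi e$ solves the linearized system with the source
\[
F=\chi\,(q^2-p^2,\ p^2-q^2)+2\big(p\,{\bf 1}_{(-t,-t+1)},\ q\,{\bf 1}_{(t-1,t)}\big)=F_1+F_2 .
\]
We integrate \eqref{flux} over $y\in(-1,0)$, do the same with its reflection, and use \eqref{outer.beta}. This gives
\begin{equation}\label{source}
\int_t^\infty\|F_2(t')\|\,dt'\le Ct^{-\beta}.
\end{equation}
With $t=e^\tau$, put $h(\tau)(\xi)=t(\chi e)(t,t\xi)$ and $G(\tau)(\xi)=t^2F(t,t\xi)$. Then $\|G(\tau)\|=t\|F(t)\|$ and
\begin{equation}\label{duhamel}
h(\tau)=S(\tau)h(0)+\int_0^\tau S(\tau-\tau')G(\tau')\,d\tau' .
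\end{equation}
Since $e$ has zero mass, \eqref{outer.beta} shows that the mass of $h(\tau)$ is $O(e^{-\beta\tau})$, and that
\begin{equation}\label{E.h}
E(e^\tau)\le\|\Pi h(\tau)\|+Ce^{-\beta\tau}.
\end{equation}
From Lemma \ref{lem.quadratic}, \eqref{source} and \eqref{E.h} we deduce
\[
\|G(\tau)\|\le Ce^{-\vartheta\tau}\|\Pi h(\tau)\|+g(\tau),\qquad\text{where } g\geq0,\quad\int_\tau^\infty g\le Ce^{-\beta\tau}.
\]

Let $\rho=\min\{\beta,\gamma_0\}=\min\{\beta,\gamma\}$. Set $J=0$ if $\beta<\gamma_0$, and $J=j+1$ otherwise. By \eqref{gap}, $J=0$ in the cases listed in the theorem. Splitting the integral into unit intervals we find
\[
(1+\tau)^je^{-\gamma_0\tau}+\int_0^\tau(1+\tau-\tau')^je^{-\gamma_0(\tau-\tau')}g(\tau')\,d\tau'\le C(1+\tau)^Je^{-\rho\tau}.
\]
We now apply $\Pi$ to \eqref{duhamel} and use \eqref{semigroup}. The function $Y(\tau)=(1+\tau)^{-J}e^{\rho\tau}\|\Pi h(\tau)\|$ satisfies
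\[
Y(\tau)\le C+C\int_0^\tau(1+\tau')^Je^{-\vartheta\tau'}Y(\tau')\,d\tau' .
\]
By Gronwall's lemma $Y$ is bounded, and \eqref{E.h} gives the result.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{th.rate} (ii) and (iii)]
\textbf{Step I. The mass outside the cone.} From $u_t+u_x\ge-u^2$ we get, for $0\le t_1\le t$,
\begin{equation}\label{lower}
E(t)\ge\int_{x>t}u(t,x)\,dx\ge\int_{x>t_1}\frac{u(t_1,x)}{1+(t-t_1)u(t_1,x)}\,dx .
\end{equation}
Suppose that $u=0$ in $\{x>t\}$ and $v=0$ in $\{x<-t\}$. The equations then give $u=v=0$ outside the cone. By continuity in $L^1$ at $t=0$ the data vanish, which is impossible. So, after a reflection if necessary, there is $t_1$ such that $u(t_1)\geq c>0$ on a subset of $(t_1,\infty)$ of positive measure. Now (iii) follows from \eqref{lower} and the monotonicity of $E$.

For $n<\infty$ take $u_0=nM(1+x)^{-1-n}{\bf 1}_{\{x>0\}}$ and $v_0=0$. Using \eqref{lower} with $t_1=0$, and integrating only over $x>t^{1/(n+1)}$, we get $E(t)\ge ct^{-\beta}$. Together with (iii), this proves (ii) when $\beta\le\gamma$. It remains to find, when $\gamma<1$, bounded data with compact support such that $E(t)\ge ct^{-\gamma}$.

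\textbf{Step II. Perturbation of the profile.} Assume that $\gamma<1$, so that $\gamma_0=\gamma$. By Lemma \ref{lem.semigroup} there are $\nu\in\Sigma$ with $2\re\nu=\gamma$ and a nonzero $\Lambda\in X_0^*$ such that $\Lambda S(\tau)=e^{-2\nu\tau}\Lambda$. By density we can choose a real pair $\varphi\in C_c^\infty(-1,1)^2$ of zero mass with $\Lambda\varphi\ne0$.

For small $\eps>0$, let $(u,v)$ be the solution for $t\ge1$ with $(u,v)(1)=(U,V)(1)+\eps\varphi$, and define $e$ and $E$ as before. Below, the constants do not depend on $\eps$. Since $-\partial_\kappa(U,V)$ is positive in the cone, the datum lies between the self-similar solutions with parameters $\kappa\pm C\eps$. By comparison, the solution vanishes outside the cone and
\[
|p|\le C\eps U,\qquad|q|\le C\eps V .
\]
Lemma \ref{lem.doeblin} then gives $E(t)\le C\eps t^{-\alpha}$ for some $\alpha\in(0,1)$.

We use \eqref{pointwise} with $t_1=t^{1-\alpha/2}$. If $a>t_1$, then $p^a(t_1)=0$. If $0<a\le t_1$, the exponential is at most $C(t_1/t)^{3/2}$, by \eqref{damp.U} and $u\ge U/2$. The same applies to $q$, and so $t|e|\le C\eps t^{-\vartheta}$ for some $\vartheta>0$.

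\textbf{Step III. The slow mode persists.} The function $h(\tau)(\xi)=t\,e(t,t\xi)$ satisfies \eqref{duhamel} with
\[
h(0)=\eps\varphi,\qquad G(\tau)\in X_0,\qquad\|G(\tau)\|\le C\eps e^{-\vartheta\tau}\|h(\tau)\| .
\]
As above, Gronwall's lemma gives $\|h(\tau)\|\le C\eps(1+\tau)^je^{-\gamma\tau}$. Therefore
\[
e^{2\nu\tau}\Lambda h(\tau)=\eps\Lambda\varphi+\int_0^\tau e^{2\nu\tau'}\Lambda G(\tau')\,d\tau'=\eps\Lambda\varphi+O(\eps^2),
\]
uniformly in $\tau\geq0$. For a fixed small $\eps$ we conclude that $\|e(t)\|\ge ct^{-\gamma}$.

Finally, $(u,v)(1+\cdot)$ solves \eqref{carleman} with bounded, compactly supported data of mass $M$. Since $\|(U,V)(1+t)-(U,V)(t)\|\le C/t$ and $\gamma<1$, this solution satisfies the required bound for large $t$. By monotonicity of the error, it does so for all $t\ge1$.
\end{proof}

\subsection{Dependence of the exponent on the mass}

\begin{proof}[Proof of Theorem \ref{th.gamma}]
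The first two assertions follow from Lemma \ref{lem.identity}. For the last one we put
\[
\ell=\log(2\kappa),\qquad I=\frac{\pi^2-3}6 .
\]
If $\kappa=\cosh\theta$, then \eqref{mass} gives $M=2\theta/\sinh\theta$. Thus $\ell\sim|\log M|$ as $M\to0$, and we have to prove that $\gamma\sim\pi^2I\ell^{-3}$ as $\ell\to\infty$.

\textbf{Step I. The small eigenvalues.} By Lemma \ref{lem.jost} in the Appendix, a number $\nu$ with $0<|\nu|\le\nu_0$ belongs to $\Sigma$ if and only if
\begin{equation}\label{quantization}
\nu\,(\ell+d_\ell(\nu))=\frac{i\pi k}2\qquad\text{for some } k\in\mathbb Z\setminus\{0\}.
\end{equation}
The functions $d_\ell$ are holomorphic, uniformly bounded and real on the real axis, and $d_\ell'(0)\to2I$.

Consider any solutions of \eqref{quantization} that tend to zero as $\ell\to\infty$. Taking real parts and expanding around $i\im\nu$ we obtain
\[
\ell\re\nu-d_\ell'(0)(\im\nu)^2+O(|\re\nu|)+O(|\im\nu|^4)=0 .
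\]
Hence $\re\nu=(2I+o(1))(\im\nu)^2/\ell$, and in particular $|\im\nu|\sim|\nu|\sim\pi|k|/(2\ell)$. We conclude that
\begin{equation}\label{re.k}
2\re\nu=(\pi^2I+o(1))\,k^2\ell^{-3}.
\end{equation}
By Rouch\'e's theorem, \eqref{quantization} with $k=1$ has a root in the disc $|\nu|<\pi/\ell$ when $\ell$ is large. This proves that $\gamma\le(\pi^2I+o(1))\ell^{-3}$.

\textbf{Step II. There are no slower modes.} For large $\ell$ we now have $\gamma<1$, so there is $\nu\in\Sigma$ with $2\re\nu=\gamma=O(\ell^{-3})$. In view of \eqref{re.k}, it suffices to show that $\nu\to0$. Assume instead that $|\nu|\ge\nu_1>0$ along a sequence $\ell\to\infty$. The constants below may depend on $\nu_1$.

Let $z$ be a corresponding solution with $\|z\|_{L^2}=1$. By Lemma \ref{lem.identity}, $\nu$ is not real and \eqref{real.part} holds. Since $\sigma\ge c$ for $|s|\ge\ell-1$, we get
\begin{equation}\label{outside.small}
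\int_{|s|\ge\ell-1}|z|^2\,ds\le C\ell^{-3}.
\end{equation}
Let $H=|z|^2+|z'|^2/|\nu|^2$. From $z''+|\nu|^2z=(2\nu\re\nu+(1-2\nu)\sigma)z$ we deduce
\[
|H'|\le\Big(2\re\nu+\frac{|1-2\nu|}{|\nu|}\,\sigma\Big)H\le C(\ell^{-3}+\sigma)H .
\]
As $\sigma(s)\le2e^{|s|-\ell}$, it follows that $\max H\le C\min H$ on $[-\ell-1,\ell+1]$.

On the other hand, $|z''|\le C|\nu|^2|z|$. An integration by parts with a cutoff function, together with \eqref{outside.small}, gives
\[
\int_\ell^{\ell+1}H\,ds\le C\int_{\ell-1}^{\ell+2}|z|^2\,ds\le C\ell^{-3}.
\]
Thus $\int_{-\ell}^{\ell}|z|^2\,ds\le C\ell^{-2}$. With \eqref{outside.small}, this contradicts $\|z\|_{L^2}=1$ and proves \eqref{small.mass}.
\end{proof}

\section{Appendix}

We prove here the description of the small elements of $\Sigma$ that was used above. The argument relies on the classical construction of Jost solutions. Recall that $\ell=\log(2\kappa)$ and $I=(\pi^2-3)/6$.

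\begin{lemma}\label{lem.jost}
There is $\nu_0>0$ such that, for all large $\ell$, there are holomorphic functions $d_\ell$ on $\{|\nu|<2\nu_0\}$ with the following properties. They are uniformly bounded, they are real for real $\nu$, and $d_\ell'(0)\to2I$ as $\ell\to\infty$. A number $\nu$ with $0<|\nu|\le\nu_0$ belongs to $\Sigma$ if and only if \eqref{quantization} holds.
\end{lemma}

\begin{proof}
\textbf{Step I. The decaying solution.} Let $\sigma_\ell(r)=\sigma(r+\ell)$ for $r\ge-\ell$, and $\sigma_\ell(r)=0$ for $r<-\ell$. Since $\kappa^{-1}\cosh(r+\ell)=e^r+e^{-r-2\ell}$, we have
\[
0\le\sigma_\ell\le2e^r\ \text{ for } r\le0,\qquad 0\le1-\sigma_\ell\le e^{-r}\ \text{ for } r\ge0,
\]
and $\sigma_\ell(r)\to\sigma_\infty(r):=e^r/(1+e^r)$ for every $r$.

For $|\nu|<1/4$ and $1\le\ell\le\infty$, let $Z=Z_\ell(r,\nu)$ be the solution of
\[
Z''=(\nu^2+(1-2\nu)\sigma_\ell)Z,\qquad e^{(1-\nu)r}Z\to1\quad\text{as } r\to+\infty .
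\]
The function $Y=e^{(1-\nu)r}Z$ is given on $[0,\infty)$ by the Volterra equation
\[
Y(r)=1-(1-2\nu)\int_r^\infty\frac{1-e^{-2(1-\nu)(r'-r)}}{2(1-\nu)}\,(1-\sigma_\ell(r'))\,Y(r')\,dr' .
\]
By iteration and dominated convergence, $Y$ and $Y'$ are uniformly bounded there, are holomorphic in $\nu$ and real for real $\nu$, and converge as $\ell\to\infty$ to their values for $\ell=\infty$.

For $r\le0$ we define $P(r)$ and $Q(r)$ by
\begin{equation}\label{PQ}
Z=P\cosh\nu r-Q\,\frac{\sinh\nu r}\nu,\qquad Z'=P\nu\sinh\nu r-Q\cosh\nu r .
\end{equation}
Then $(P,Q)$ solves a linear system whose coefficients are bounded by $C(1+r^2)e^{|r|/2}\sigma_\ell$. This is at most $C(1+r^2)e^{-|r|/2}$, which is integrable. So $(P,Q)$ has a limit $(P_\ell(\nu),Q_\ell(\nu))$ as $r\to-\infty$, and it equals this limit for $r\le-\ell$. The functions $P_\ell$ and $Q_\ell$ are holomorphic, uniformly bounded and real for real $\nu$. They converge locally uniformly to $P_\infty$ and $Q_\infty$.

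For $\ell=\infty$ and $\nu=0$, a direct computation shows that $Z=2z_0$, where
\[
z_0(r)=(1+e^r)\log(1+e^{-r})-1 .
\]
Since $z_0'\to-1$ as $r\to-\infty$, we have $Q_\infty(0)=2$. Hence, for a small $\nu_0$ and all large $\ell\le\infty$, the functions
\[
d_\ell(\nu)=\frac1\nu\operatorname{artanh}\frac{\nu P_\ell(\nu)}{Q_\ell(\nu)}
\]
are holomorphic and uniformly bounded in $|\nu|<2\nu_0$, and they are real for real $\nu$.

\textbf{Step II. The eigenvalue condition.} Let $0<|\nu|\le\nu_0$ and $\ell<\infty$. For $r\le-\ell$, $Z$ is a nonzero multiple of $\sinh(\nu(d_\ell(\nu)-r))$. The solutions of \eqref{pencil} that decay at $+\infty$ form a space of dimension one, and $\sigma$ is even. Thus a solution in $H^2(\rr)$ is either even or odd, and $\nu\in\Sigma$ if and only if $Z(-\ell)Z'(-\ell)=0$. This means that $\sinh(2\nu(\ell+d_\ell(\nu)))=0$. Since $\ell+d_\ell\ne0$ for large $\ell$, we obtain \eqref{quantization}.

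\textbf{Step III. The constant.} We have $d_\ell'(0)\to d_\infty'(0)=(P_\infty/Q_\infty)'(0)$. Take $\ell=\infty$, and denote by a dot the derivative with respect to $\nu$ at $\nu=0$. From $Z''=\sigma_\infty Z$ and $\dot Z''=\sigma_\infty\dot Z-2\sigma_\infty Z$ we get
\[
(\dot ZZ'-\dot Z'Z)'=2\sigma_\infty Z^2=8\sigma_\infty z_0^2 .
\]
The expression in brackets tends to zero as $r\to+\infty$. By \eqref{PQ}, it equals $P\dot Q-\dot PQ$ for $r\le0$. Integrating over $\rr$ and dividing by $Q_\infty(0)^2=4$ we find
\[
d_\infty'(0)=2\int_\rr\sigma_\infty z_0^2\,dr .
\]
To compute this integral put $y=1/(1+e^r)$ and $f(y)=-\log(1-y)-y=\sum_{k\ge2}y^k/k$, so that $z_0=f(y)/y$. Integrating by parts and using $f'=y/(1-y)$, we obtain
\begin{align*}
\int_\rr\sigma_\infty z_0^2\,dr&=\int_0^1\frac{f^2}{y^3}\,dy=\int_0^1(y^{-2}-1)ff'\,dy=\int_0^1\frac{1+y}y\,f\,dy\\
&=\sum_{k\ge2}\Big(\frac1{k^2}+\frac1{k(k+1)}\Big)=\frac{\pi^2}6-\frac12=I .\qedhere
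\end{align*}
\end{proof}

\end{document}
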